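\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hyp}[theorem]{Hypotheses}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Convergence for Kolmogorov equations by the maximum principle]
{Convergence of solutions to nonautonomous Kolmogorov equations by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Lorenzi, Lunardi and Schnaubelt, which says that solutions of nonautonomous Kolmogorov equations with unbounded coefficients converge to constants as $t\to+\infty$. The proof compares $u(t,x)-u(t,y)$ with one explicit function. It needs fewer assumptions than the original one and gives an exponential rate for bounded data.
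\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of the Cauchy problem
\begin{equation}\label{eq:cauchy}
D_tu=\cA(t)u\quad\text{in }(s,+\infty)\times\Rd,\qquad u(s,\cdot)=f,
\end{equation}
where the $\cA(t)$ are second order elliptic operators whose diffusion and drift coefficients may both be unbounded. We show that the convergence of $u(t,\cdot)$ to a constant can be read off from the first and second order conditions at a single maximum point.

In the presence of a Lyapunov function $V$, problem \eqref{eq:cauchy} has a unique bounded classical solution $u=G(\cdot,s)f$ for each $f\in C_b(\Rd)$, see \cite{KLL}. The part played by the invariant measure in the autonomous theory is taken by an \emph{evolution system of measures}. This is a family $\{\mu_t:t\ge0\}$ of Borel probability measures with
\begin{equation}\label{eq:inv}
\int_{\Rd}G(t,s)f\,d\mu_t=\int_{\Rd}f\,d\mu_s=:m_s(f),\qquad t\ge s\ge0,\quad f\in C_b(\Rd).
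\end{equation}
It is \emph{tight} if $\sup_{t\ge0}\mu_t(\Rd\setminus B_n)\to0$ as $n\to+\infty$.

Convergence of $G(t,s)f$ to $m_s(f)$ was proved in \cite{GL} for Ornstein--Uhlenbeck operators, in \cite{LLZ} for time-periodic coefficients, and in \cite{ALL} for strictly dissipative drifts and diffusion coefficients independent of $x$. Lorenzi, Lunardi and Schnaubelt removed these restrictions. By Theorem~3.2 of \cite{LLS}, for a tight system the convergence holds in $L^p(\Rd,\mu_t)$ if $f\in L^p(\Rd,\mu_s)$, and locally uniformly if $f\in C_b(\Rd)$. Their proof passes to the evolution semigroup on $\R^{1+d}$. It uses a core for its generator, a carr\'e du champ inequality, pointwise gradient estimates, the existence of densities for $\mu_t$ from \cite{BKR}, Aronson's lower bound for Green's functions \cite{Ar}, and a compactness argument.

Two other methods are available for problems of this kind. The first is Harris' theorem, see \cite{HM} and the nonautonomous version in \cite{LL}. It assumes that the transition probabilities issuing from a bounded set overlap uniformly in time, so that an estimate such as Aronson's still has to be supplied. The second is the coupling by reflection of \cite{LR,CL}, whose analytic counterpart is the doubling of variables of \cite{IL}. It was applied to gradient bounds for operators with unbounded coefficients in \cite{PW,PP}. Eberle, Guillin and Zimmer \cite{EGZ} obtained exponential convergence for diffusions with additive noise by means of the function
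\begin{equation}\label{eq:ansatz}
V(x)+V(y)+\phi(|x-y|),
\end{equation}
where $\phi$ is bounded and concave. The work closest to ours is that of Porretta \cite{Po}, who used \eqref{eq:ansatz} as a barrier in the maximum principle; see \cite{PR} for hypoelliptic extensions. In \cite{Po} the drift may depend on time, but the diffusion matrix is bounded and independent of time. Hence neither \cite{EGZ} nor \cite{Po} covers the theorem of \cite{LLS}.

We follow the second method. The barrier \eqref{eq:ansatz} and its use are due to \cite{EGZ,Po}, and Lemma~\ref{lem:max} is a variant of the computations in \cite{IL,PW,PP}. Our contribution is to show that, under the assumptions of \cite{LLS}, the method works and becomes very short. These assumptions bound the variation of the diffusion matrix by its smallest eigenvalue. If one reflects exactly that amount of diffusion, the eigenvalue factors out of the resulting inequality and the growth of the coefficients plays no role. A truncated power then serves as $\phi$, and we obtain
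\[
|(G(t,s)f)(x)-(G(t,s)f)(y)|\le Ce^{-\omega(t-s)}(V(x)+V(y))\|f\|_\infty
\]
in Proposition~\ref{prop:osc}. Integration in $y$ gives the full theorem of \cite{LLS}, which is Theorem~\ref{thm:main} below. Its proof uses none of the tools from \cite{LLS} listed above, no Harnack inequality, no ergodic theorem and no stochastic calculus. We quote only the existence and the Markov property of $G(t,s)$, which are needed to state the result.

The argument also dispenses with two assumptions of \cite{LLS}, see Remark~\ref{rem:hyp}. In Section~\ref{sect:rate} we derive exponential rates. Section~\ref{sect:ex} contains operators to which our theorem applies although the lower bound on the densities used in \cite{LLS} fails.

\subsection*{Notation}
Functions are real valued. We write $C_b$ for bounded continuous functions, with norm $\|\cdot\|_\infty$, and use the standard symbols for parabolic H\"older spaces. The open ball of radius $n$ about $0$ is $B_n$. Further, $\R_+=[0,+\infty)$ and $r_+=\max\{r,0\}$. The operator norm of a matrix is $\|\cdot\|$, and $\nu\otimes\nu$ is the matrix $\xi\mapsto\langle\xi,\nu\rangle\nu$. For $Q=(q_{ij})$, we denote by $|\nabla_xQ|$ the Euclidean norm of the array $(D_kq_{ij})$.

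\section{Assumptions and preliminaries}

The operators in \eqref{eq:cauchy} have the form
\[
\cA(t)\varphi=\Tr(Q(t,\cdot)D^2\varphi)+\langle b(t,\cdot),\nabla\varphi\rangle,\qquad t\ge0.
\]
The following hypotheses are in force from now on. The inequalities in them are required for all $t\ge0$ and $x,\xi\in\Rd$.

\begin{hyp}\label{hyp}
\begin{enumerate}[\rm (i)]
\item The entries of $Q$ and $b$ lie in $C^{\alpha/2,1+\alpha}_{\rm loc}(\R_+\times\Rd)$, where $0<\alpha<1$.
\item $Q$ is symmetric and $\langle Q(t,x)\xi,\xi\rangle\ge\eta(t,x)|\xi|^2$, where $\eta_0:=\inf\eta>0$.
\item $(\cA(t)V)(x)\le a-\kappa V(x)$, where $a\ge0$, $\kappa>0$, and $V\in C^2(\Rd)$ is a positive function with $V(x)\to+\infty$ as $|x|\to+\infty$.
\item $|\nabla_xQ(t,x)|\le c_0\eta(t,x)$ and $\langle\nabla_xb(t,x)\xi,\xi\rangle\le r_0|\xi|^2$, where $c_0\ge0$ and $r_0\in\R$.
\end{enumerate}
\end{hyp}

After dividing $V$ and $a$ by $\min V$, we may and do assume that $V\ge1$.

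\begin{remark}\label{rem:hyp}
Hypotheses~2.1 of \cite{LLS} consist of the above conditions and two more. The first asks for bounds, uniform in time, for $Q$ in $L^\infty(B_n)$ and for $\nabla_xQ$ and $b$ in $L^p(B_n)$, with some $p>d+2$. The second restricts the growth of the coefficients in terms of $V$. We need neither.
\end{remark}

We take the following facts from Section~2 and from (the proof of) Theorem~5.4 of \cite{KLL}. They depend only on Hypotheses~\ref{hyp}(i)--(iii). The last one enters only in the existence part of Corollary~\ref{cor:unique}.

\begin{prop}\label{prop:known}
\begin{enumerate}[\rm (i)]
\item For $s\ge0$ and $f\in C_b(\Rd)$, problem \eqref{eq:cauchy} has exactly one solution $u=G(\cdot,s)f$ in $C_b([s,+\infty)\times\Rd)\cap C^{1,2}((s,+\infty)\times\Rd)$.
\item For $t\ge s\ge0$ and $x\in\Rd$, the functional $f\mapsto(G(t,s)f)(x)$ is given by integration against a probability measure.
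\item A tight evolution system of measures exists.
\end{enumerate}
\end{prop}

By (ii) and Jensen's inequality, $|G(t,s)f|^p\le G(t,s)|f|^p$ for $p\in[1,+\infty)$. Together with \eqref{eq:inv} this gives
\begin{equation}\label{eq:contr}
\|G(t,s)f\|_{L^p(\Rd,\mu_t)}\le\|f\|_{L^p(\Rd,\mu_s)},
\end{equation}
and $G(t,s)$ is defined on $L^p(\Rd,\mu_s)$ by extension from the dense subspace $C_b(\Rd)$.

We end the section with two elementary inequalities. The first is classical, cf.\ \cite[Section~X.1]{Bh}. Let $\lambda(t,x)$ be the smallest eigenvalue of $Q(t,x)$, so that $\lambda\ge\eta\ge\eta_0$, and put
\[
\ell(t,x,y)=\min\{\lambda(t,x),\lambda(t,y)\}.
\]

\begin{lemma}\label{lem:matrix}
\begin{enumerate}[\rm (i)]
\item If $S_1$ and $S_2$ are symmetric positive semidefinite matrices, then $\|S_1-S_2\|^2\le\|S_1^2-S_2^2\|$.
\item If $t\ge0$ and $r=|x-y|>0$, then $\|Q(t,x)-Q(t,y)\|\le c_0re^{c_0r}\ell(t,x,y)$.
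\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\xi$ be a unit eigenvector of $S_1-S_2$ with eigenvalue $\theta$. Since $S_1^2-S_2^2=S_1(S_1-S_2)+(S_1-S_2)S_2$, we have
\[
\|S_1^2-S_2^2\|\ge|\theta|\,\langle(S_1+S_2)\xi,\xi\rangle\ge|\theta|\,|\langle(S_1-S_2)\xi,\xi\rangle|=\theta^2.
\]

(ii) Set $x_\tau=x+\tau(y-x)/r$ and $\delta(\tau)=\|Q(t,x_\tau)-Q(t,x)\|$ for $\tau\in[0,r]$. As $\lambda(t,x_\tau)\le\lambda(t,x)+\delta(\tau)$, Hypothesis~\ref{hyp}(iv) gives
\[
\delta(\tau)\le c_0\int_0^\tau\lambda(t,x_\sigma)\,d\sigma\le c_0r\lambda(t,x)+c_0\int_0^\tau\delta(\sigma)\,d\sigma.
\]
By Gronwall's lemma, $\delta(r)\le c_0re^{c_0r}\lambda(t,x)$. The same holds with $x$ and $y$ exchanged.
\end{proof}

\section{Asymptotic behaviour of $G(t,s)$}

We first compute the effect of $\cA(t)$ at a maximum point in two variables. The result involves the nondecreasing function
\[
K(r)=dc_0e^{c_0r}+|r_0|r/\eta_0,\qquad r\ge0.
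\]

\begin{lemma}\label{lem:max}
Let $g,h\in C^2(\Rd)$, and let $\phi\in C^2(\R_+)$ be nondecreasing and concave. Suppose that $(x',y')\mapsto g(x')-h(y')-\phi(|x'-y'|)$ attains its maximum at a point $(x,y)$ with $r=|x-y|>0$. Then, for all $t\ge0$,
\[
(\cA(t)g)(x)-(\cA(t)h)(y)\le\ell(t,x,y)\big(4\phi''(r)+K(r)\phi'(r)\big).
\]
\end{lemma}

\begin{proof}
We suppress $t$ and write $\ell=\ell(t,x,y)$, $\nu=(x-y)/r$, $X=D^2g(x)$ and $Y=D^2h(y)$. The first order condition is $\nabla g(x)=\nabla h(y)=\phi'(r)\nu$. Hypothesis~\ref{hyp}(iv) and $\ell\ge\eta_0$ thus yield
\begin{equation}\label{eq:drift}
\langle b(x),\nabla g(x)\rangle-\langle b(y),\nabla h(y)\rangle\le r_0r\phi'(r)\le\ell\,\frac{|r_0|r}{\eta_0}\,\phi'(r).
\end{equation}
The second order condition in the direction $(\xi,\zeta)\in\R^{2d}$ reads
\begin{equation}\label{eq:hess}
\langle X\xi,\xi\rangle-\langle Y\zeta,\zeta\rangle\le\phi''(r)\langle\xi-\zeta,\nu\rangle^2+\frac{\phi'(r)}{r}\big(|\xi-\zeta|^2-\langle\xi-\zeta,\nu\rangle^2\big).
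\end{equation}
By the definition of $\ell$, there are symmetric positive semidefinite matrices $S_1,S_2$ with
\[
Q(x)=\ell\,\nu\otimes\nu+S_1^2,\qquad Q(y)=\ell\,\nu\otimes\nu+S_2^2.
\]
For $(\xi,\zeta)=(\nu,-\nu)$, the right-hand side of \eqref{eq:hess} equals $4\phi''(r)$. For $(\xi,\zeta)=(S_1e_j,S_2e_j)$, where $e_1,\dots,e_d$ is the standard basis, it is at most $\|S_1-S_2\|^2\phi'(r)/r$, because $\phi''\le0\le\phi'$. We multiply the first of these inequalities by $\ell$ and add the other $d$. Since $S_1^2-S_2^2=Q(x)-Q(y)$, Lemma~\ref{lem:matrix} then gives
\begin{align*}
\Tr(Q(x)X)-\Tr(Q(y)Y)&\le4\ell\phi''(r)+d\,\|S_1-S_2\|^2\,\frac{\phi'(r)}{r}\\
&\le\ell\big(4\phi''(r)+dc_0e^{c_0r}\phi'(r)\big).
\end{align*}
It remains to add \eqref{eq:drift}.
\end{proof}

In the next proof, $V$ rules out a maximum far from the origin and $\phi$ rules out the remaining ones.

\begin{prop}\label{prop:osc}
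There are constants $C,\omega>0$ such that
\begin{equation}\label{eq:osc}
|(G(t,s)f)(x)-(G(t,s)f)(y)|\le Ce^{-\omega(t-s)}(V(x)+V(y))\|f\|_\infty
\end{equation}
for all $t\ge s\ge0$, $x,y\in\Rd$ and $f\in C_b(\Rd)$.
\end{prop}

\begin{proof}
Let $W(x,y)=V(x)+V(y)\ge2$. The sublevel sets of $W$ are bounded, so we can fix $R\ge1$ with
\begin{equation}\label{eq:R}
W(x,y)\le4a/\kappa\quad\Longrightarrow\quad|x-y|\le R-1.
\end{equation}
Take an integer $k\ge\max\{3,\,RK(R),\,2a/\eta_0\}$ and set
\[
\phi(r)=R^k-(R-r)_+^k,\qquad C=1+R^k,\qquad\omega=\frac{\kappa}{2C}.
\]
The function $\phi\in C^2(\R_+)$ is nondecreasing and concave, with values in $[0,R^k]$. Since $K(r)(R-r)_+\le k$ and $3k-4\ge1$, it satisfies
\begin{equation}\label{eq:phi}
\begin{split}
4\phi''(r)+K(r)\phi'(r)&=-k(R-r)_+^{k-2}\big(4(k-1)-K(r)(R-r)_+\big)\\
&\le-k(R-r)_+^{k-2}.
\end{split}
\end{equation}
For $\Psi(x,y)=W(x,y)+\phi(|x-y|)$ we have $2\le\Psi<CW$, and so $\omega\Psi<\kappa W/2$.

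By linearity we may assume that $\|f\|_\infty\le1$. Let $u=G(\cdot,s)f$ and
\[
w(t,x,y)=u(t,x)-u(t,y)-e^{-\omega(t-s)}\Psi(x,y).
\]
As $\Psi$ is symmetric and $\Psi<CW$, it suffices to show that $w\le0$.

Suppose that $w$ is positive somewhere in $[s,T]\times\R^{2d}$, for some $T>s$. Since $u$ is bounded, $w\to-\infty$ as $|x|+|y|\to+\infty$, uniformly in $t\in[s,T]$. Hence $w$ attains a positive maximum over this set at some point $(t,x,y)$. Here $t>s$, because $f(x)-f(y)\le2\le\Psi(x,y)$, and $r=|x-y|>0$, because $w<0$ on the diagonal. In particular $D_tw(t,x,y)\ge0$. In terms of $v=e^{\omega(t-s)}u(t,\cdot)$, this means that
\begin{equation}\label{eq:time}
0\le(\cA(t)v)(x)-(\cA(t)v)(y)+\omega\Psi(x,y).
\end{equation}
On the other hand, Lemma~\ref{lem:max} applies with $g=v-V$ and $h=v+V$. Using \eqref{eq:phi}, $\ell\ge\eta_0$ and Hypothesis~\ref{hyp}(iii), we find
\begin{align*}
(\cA(t)v)(x)-(\cA(t)v)(y)&\le(\cA(t)V)(x)+(\cA(t)V)(y)-\eta_0k(R-r)_+^{k-2}\\
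&\le2a-\kappa W(x,y)-\eta_0k(R-r)_+^{k-2}.
\end{align*}
Inserting this and $\omega\Psi<\kappa W/2$ into \eqref{eq:time}, we arrive at
\[
\frac\kappa2\,W(x,y)+\eta_0k(R-r)_+^{k-2}<2a.
\]
Both terms on the left are nonnegative. The first one forces $W(x,y)<4a/\kappa$, so that $R-r\ge1$ by \eqref{eq:R}. But then the second one is at least $\eta_0k\ge2a$, a contradiction.
\end{proof}

The main theorem now follows by averaging over $y$.

\begin{theorem}\label{thm:main}
Assume Hypotheses~\ref{hyp}, and let $\{\mu_t:t\ge0\}$ be a tight evolution system of measures. For all $s\ge0$ and $p\in[1,+\infty)$, the following hold as $t\to+\infty$.
\begin{enumerate}[\rm (i)]
\item If $f\in L^p(\Rd,\mu_s)$, then $\|G(t,s)f-m_s(f)\|_{L^p(\Rd,\mu_t)}\to0$.
\item If $f\in C_b(\Rd)$, then $G(t,s)f\to m_s(f)$ locally uniformly in $\Rd$.
\end{enumerate}
\end{theorem}

\begin{proof}
By tightness, $\ep_n=\sup_{t\ge0}\mu_t(\Rd\setminus B_n)$ tends to $0$. Let $f\in C_b(\Rd)$ and $u=G(\cdot,s)f$. From \eqref{eq:inv} we get
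\begin{equation}\label{eq:avg}
u(t,x)-m_s(f)=\int_{\Rd}(u(t,x)-u(t,y))\,d\mu_t(y).
\end{equation}
We estimate the integrand by \eqref{eq:osc} on $B_n$ and by $2\|f\|_\infty$ elsewhere. For $j\le n$ this gives
\[
\sup_{B_j}|u(t,\cdot)-m_s(f)|\le2\|f\|_\infty\Big(Ce^{-\omega(t-s)}\sup_{B_n}V+\ep_n\Big).
\]
Letting first $t$ and then $n$ tend to $+\infty$, we obtain (ii). The same two limits in
\[
\|u(t,\cdot)-m_s(f)\|_{L^p(\Rd,\mu_t)}^p\le\sup_{B_n}|u(t,\cdot)-m_s(f)|^p+(2\|f\|_\infty)^p\ep_n
\]
prove (i) for $f\in C_b(\Rd)$. By \eqref{eq:contr} and H\"older's inequality, the linear maps $f\mapsto G(t,s)f-m_s(f)$ from $L^p(\Rd,\mu_s)$ to $L^p(\Rd,\mu_t)$ have norm at most $2$. So (i) extends to all of $L^p(\Rd,\mu_s)$ by density.
\end{proof}

As in \cite{LLS}, uniqueness is an immediate consequence.

\begin{cor}\label{cor:unique}
There is one and only one tight evolution system of measures.
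\end{cor}

\begin{proof}
One exists by Proposition~\ref{prop:known}(iii). For any such system, Theorem~\ref{thm:main}(ii) shows that $\int f\,d\mu_s=\lim_{t\to+\infty}(G(t,s)f)(0)$ for all $f\in C_b(\Rd)$, and this determines $\mu_s$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:main}(ii) and dominated convergence, $G(t,s)f\to m_s(f)$ in $L^p(\Rd,\mu)$ for every $f\in C_b(\Rd)$ and every Borel probability measure $\mu$. This contains Theorem~4.4 of \cite{LLS}, where the coefficients converge and $\mu$ is the invariant measure of the limit operator.
\end{remark}

\section{Exponential rates}\label{sect:rate}

Let $\{\mu_t:t\ge0\}$ be the tight evolution system of measures. To keep the rate in \eqref{eq:osc} after integration, we need the usual moment bound.

\begin{lemma}\label{lem:moment}
For all $s\ge0$ we have $\int_{\Rd}V\,d\mu_s\le a/\kappa$.
\end{lemma}

\begin{proof}
Fix $n\in\N$ and $\ep>0$. Let $f=\min\{V,n\}$, $u=G(\cdot,s)f$ and
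\[
\psi(t,x)=e^{-\kappa(t-s)}V(x)+\frac a\kappa\big(1-e^{-\kappa(t-s)}\big)+\ep(t-s).
\]
Hypothesis~\ref{hyp}(iii) gives $(D_t-\cA(t))(u-\psi)\le-\ep$ for $t>s$. Moreover, $u-\psi\le0$ at $t=s$, and $u-\psi\to-\infty$ as $|x|\to+\infty$, uniformly for $t$ in any interval $[s,T]$. At a positive maximum over $[s,T]\times\Rd$ we would have $(D_t-\cA(t))(u-\psi)\ge0$. Therefore $u\le\psi$. We let $\ep\to0$ and then $t\to+\infty$, and Theorem~\ref{thm:main}(ii) yields $m_s(f)\le a/\kappa$. Monotone convergence in $n$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $C$ and $\omega$ be as in Proposition~\ref{prop:osc}. For $f\in C_b(\Rd)$, $t\ge s\ge0$, $x\in\Rd$ and $p\in[1,+\infty)$,
\begin{align*}
|(G(t,s)f)(x)-m_s(f)|&\le Ce^{-\omega(t-s)}(V(x)+a/\kappa)\|f\|_\infty,\\
\|G(t,s)f-m_s(f)\|_{L^p(\Rd,\mu_t)}&\le2(Ca/\kappa)^{1/p}e^{-\omega(t-s)/p}\|f\|_\infty.
\end{align*}
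\end{theorem}

\begin{proof}
The first estimate follows from \eqref{eq:avg}, \eqref{eq:osc} and Lemma~\ref{lem:moment}. Integrating it against $\mu_t$ gives the second one for $p=1$. For $p>1$ we use in addition that $|G(t,s)f-m_s(f)|\le2\|f\|_\infty$.
\end{proof}

\section{An example}\label{sect:ex}

Let $\gamma\ge0$, let $\beta:\R_+\to[1,+\infty)$ be continuously differentiable, and put
\[
\cA(t)\varphi=(1+|x|^2)^\gamma\big(\Delta\varphi-\beta(t)\langle x,\nabla\varphi\rangle\big).
\]
Hypotheses~\ref{hyp}(i) and (ii) hold with $\eta=(1+|x|^2)^\gamma$. Condition (iv) holds with $c_0=\gamma\sqrt d$ and $r_0=0$, since $-b(t,\cdot)$ is the gradient of a convex function. For $V=1+|x|^2$, distinguishing the cases $|x|^2\le d$ and $|x|^2>d$, we obtain
\[
\cA(t)V\le2(1+|x|^2)^\gamma(d-|x|^2)\le4(1+d)^{\gamma+1}-2V,
\]
which is (iii). Theorems~\ref{thm:main} and \ref{thm:rate} thus apply however fast $\beta$ grows, whereas the assumptions of \cite{LLS} require $\beta$ to be bounded.

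Now take $\gamma=0$ and $\beta(t)=1+t$, and set $E(t,s)=\exp(-\int_s^t\beta(\tau)\,d\tau)$. For $f=e^{i\langle\xi,\cdot\rangle}$, treating real and imaginary parts separately, one checks by differentiation that
\[
(G(t,s)f)(x)=\exp\Big(iE(t,s)\langle\xi,x\rangle-|\xi|^2\int_s^tE(\tau,s)^2\,d\tau\Big).
\]
By Theorem~\ref{thm:main}(ii), $\mu_s$ is the centered Gaussian measure with covariance $\sigma_s^2I$, where
\[
\sigma_s^2=2\int_s^{+\infty}E(\tau,s)^2\,d\tau\le\frac1{1+s}.
\]
Its density tends to $0$ at every $x\ne0$ as $s\to+\infty$. So the lower bound on the densities in Lemma~3.1 of \cite{LLS}, on which the original proof rests, does not hold under Hypotheses~\ref{hyp} alone.

\end{document}
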